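\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\de{\delta}
\def\ga{\gamma}
\def\ka{\kappa}

\begin{document}

\title[Bistable transition fronts without the unbalanced condition]{Transition Fronts of Nonlocal Equations in Time Heterogeneous Bistable Media without the Unbalanced Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transition fronts of $u_t=J\ast u-u+f(t,u)$ when $0$ and $1$ are uniformly stable and nothing forces a front to move or to be continuous. If there is a transition front, there is a monotone one. It is unique among all fronts, and attracts all front-like solutions, unless it carries a shock which stays at a fixed point for an infinite time. It is uniformly exponentially stable if and only if it is uniformly Lipschitz in space. When $f_u$ is concave in $u$, as for time dependent cubic nonlinearities, we prove with no further hypothesis that there is exactly one monotone front up to shifts and that it attracts all monotone front-like data. We also prove existence when the intermediate state is degenerate. Examples show that monotone fronts are not unique in general, and that a periodic bistable nonlinearity of class $C^1$ may have no front.
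\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the nonlocal dispersal equation
\begin{equation}\label{eq}
u_t=J\ast u-u+f(t,u),\quad (t,x)\in\R\times\R,
\end{equation}
where $\ast$ is convolution in $x$ and $f$ is a bistable nonlinearity with general time dependence. Write $f[t;u,v]=\frac{f(t,u)-f(t,v)}{u-v}$. Our standing assumptions are the following.

\begin{itemize}
\item[\bf (A1)] $J\in L^1(\R)\cap L^\infty(\R)$, $J\geq0$, $\int_\R J=1$ and $0<\int_0^\infty J<1$.
\item[\bf (A2)] $f:\R\times[0,1]\to\R$ is continuous and $f(t,0)=f(t,1)=0$. There are $L\geq\beta>0$ and $0<\theta_0<\theta_1<1$ such that $|f[t;u,v]|\leq L$ always, and $f[t;u,v]\leq-\beta$ if $u,v\in[0,\theta_0]$ or $u,v\in[\theta_1,1]$.
\end{itemize}

We call $[0,\theta_0]$ and $[\theta_1,1]$ the \emph{stable zones}. A \emph{solution} takes values in $[0,1]$, is Borel in $x$ and $C^1$ in $t$, and satisfies \eqref{eq} at every point. Each Borel datum $v_0:\R\to[0,1]$ generates a unique forward solution. The datum is \emph{front-like} if $\liminf_{x\to-\infty}v_0>\theta_1$ and $\limsup_{x\to\infty}v_0<\theta_0$. The norm $\|\cdot\|$ is the pointwise supremum in $x$.

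For existence we add two assumptions on the ODE $u'=f(t,u)$.

\begin{itemize}
\item[\bf (A3)] The ODE has an entire solution $\theta(t)\in[\theta_0,\theta_1]$ such that, for each small $\de>0$, its solutions starting from $\theta(s)+\de$ and $\theta(s)-\de$ at time $s$ tend to $1$ and $0$, respectively, as $t-s\to\infty$, uniformly in $s$.
\item[\bf (A4)] One of the following holds:
\begin{itemize}
\item[(a)] there are $\de_0>0$ and a bounded $b\in C^1(\R)$ such that $f[t;u,\theta(t)]\geq b'(t)$ for $0<|u-\theta(t)|\leq\de_0$;
\item[(b)] $f$ is periodic in $t$, and $f_u$ is Lipschitz in $u$ uniformly in $t$.
\end{itemize}
\end{itemize}

We also consider the structural condition

\begin{itemize}
\item[\bf (C)] for each $t$, the function $f(t,\cdot)$ is $C^1$ and $f_u(t,\cdot)$ is concave.
\end{itemize}

The model case $f=a(t)u(1-u)(u-\alpha(t))$ satisfies (A2) and (C) whenever $a$ and $\alpha$ are continuous and stay in compact subsets of $(0,\infty)$ and $(0,1)$, respectively.

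\begin{defn}[\cite{BH,Sh}]
An entire solution $u$ is a {\rm transition front} if there is an {\rm interface} $X:\R\to\R$ such that $u(t,X(t)+x)$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t$. The word {\rm non-increasing} always refers to the variable $x$.
\end{defn}

Our starting point is the work of W.~Shen and Z.~Shen \cite{SS}. They treat even $C^1$ kernels with all exponential moments. They assume the \emph{unbalanced condition}: $f\geq f_B$, where $f_B$ is a bistable nonlinearity whose traveling wave has positive speed. This makes every front advance at a definite rate and be smooth in $x$. They prove that, if a non-increasing front exists, then it is unique and uniformly exponentially stable. They leave open whether every front is monotone, whether their standing hypotheses imply existence, and what becomes of uniqueness and stability without the unbalanced condition.

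Without that condition a front may stop, reverse its direction, or be discontinuous. The following notion turns out to be the only obstruction to uniqueness and attraction.

\begin{defn}\label{def-shock}
Let $\si\in\{+,-\}$. A non-increasing solution $v$ has a {\rm shock at $\si\infty$}, located at $x_0\in\R$, if
$$
\inf_{\ep>0}\ \liminf_{t\to\si\infty}\big[v(t,x_0-\ep)-v(t,x_0+\ep)\big]>0.
$$
\end{defn}

The point $x_0$ is fixed. So a front $U$ has no shock at $\si\infty$ if its interface is unbounded as $t\to\si\infty$, however slowly or irregularly it moves. Nor has it one if $U(t_n,\cdot)$ is uniformly equicontinuous along some sequence $t_n\to\si\infty$.

Under (A1) and (A2) we prove the following results.

\begin{itemize}
\item[(i)] (Monotone fronts) If there is a transition front, then there is a non-increasing one, denoted by $U$ below. It is uniformly steep and Lyapunov stable (Theorem \ref{thm-basic}).

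\item[(ii)] (Uniqueness and monotonicity) If $U$ has no shock at $-\infty$, then every transition front is decreasing and is a shift of $U$, apart from its values at the jumps (Theorem \ref{thm-unique}(i)).

\item[(iii)] (Attraction) If $U$ has no shock at $+\infty$, then every solution with a front-like datum converges to a shift of $U$ in the L\'evy distance (Theorem \ref{thm-unique}(ii)).

\item[(iv)] (Uniform exponential stability) $U$ is uniformly exponentially stable if and only if it is uniformly Lipschitz in $x$. This is so if $|X(t)-X(s)|\geq c|t-s|-C$ with $c>0$, or if $\sup f[t;u,v]<1$ (Theorem \ref{thm-exp}).

\item[(v)] (Existence) Under (A3) and (A4) there is a non-increasing transition front (Theorem \ref{thm-exist}).

\item[(vi)] (Concave derivative) Under (C) there is exactly one non-increasing transition front up to shifts, and it attracts every non-increasing front-like datum (Theorem \ref{thm-concave}).

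\item[(vii)] (Counterexamples) An autonomous $f$ with exactly three zeros, all simple, may have a continuum of essentially different non-increasing fronts. A periodic $f\in C^1$ satisfying (A3) may have no front. The standing hypotheses of \cite{SS} do not imply existence (Theorem \ref{thm-ex}).
\end{itemize}

Some comments are in order.

\begin{enumerate}
\item Under hypotheses (H1)--(H3) of \cite{SS}, the interface can be chosen with $\inf\dot X>0$ \cite[Proposition 1.2]{SS}. Thus (i)--(iv) contain the uniqueness and stability theorems of \cite{SS}, and show that every front is monotone there.

\item One would like to say that every bistable equation has exactly one non-increasing front. By (vi) this is true for the model nonlinearity, whatever the size and the time dependence of $a$ and $\alpha$. By (vii) both existence and uniqueness fail in general. The word ``non-increasing'' cannot be removed from (vi); see Remark \ref{rem-nonmono}.

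\item Assumptions (A3) and (A4)(a) with $b=0$ cover both existence hypotheses (H4) and (H5) of \cite{SS}, provided the limits and strict inequalities in those hypotheses are uniform in time. The unbalanced condition, used there together with (H5), is not needed. For periodic $f$, (A3) says only that the period map has one fixed point in $(0,1)$, possibly degenerate. Then a front exists if $f_u$ is Lipschitz, and may fail to exist if $f_u$ is only continuous.

\item We obtain no rate of convergence in (iii) and (vi) beyond what (iv) gives. We do not classify the fronts when there is a shock and (C) fails.
\end{enumerate}

For autonomous $f$, Bates, Fife, Ren and Wang \cite{BFRW} constructed the monotone traveling wave and discovered that it may be pinned and discontinuous. They proved uniqueness among monotone waves when $u-f(u)$ has at most three intervals of monotonicity, and global stability of continuous standing waves. X.~Chen \cite{Ch} proved exponential stability of smooth waves, and F.~Chen \cite{FCh} considered almost periodic media. Pinning is studied further in \cite{AFSS,BCFF}, and the recent paper \cite{Hu} treats compactly supported data when $f'<1$. As far as we know, the convergence to a discontinuous front in (vi) is new even for autonomous $f$. Existence results in time dependent media, such as \cite{ABC,FZ,Sh}, assume nondegenerate instability of the intermediate state or a counter-propagation condition. For local diffusion, Zlato\v{s} \cite{Zl} gives another sufficient condition, and periodic examples without fronts.

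We use several known ideas: the barriers of Fife and McLeod \cite{FM}, the squeezing technique of \cite{Ch,Sh,SS}, Helly compactness as in \cite{Ya}, and the sliding method \cite{BN}, which Coville \cite{Co} applied to nonlocal equations. Sliding normally ends with a strong maximum principle at a contact point, and this step fails at a discontinuity. We replace it by Lemma \ref{lem-inherit}, which shows that a violation of the order near a contact is inherited from the past at the same point $x$. Condition (C) is familiar from the theory of nonautonomous ODEs, where it bounds the number of hyperbolic solutions by three \cite{DNO}. Here we use the classical cross ratio to bound the number of shocks by one.

Section \ref{sec-basic} proves (i), and Section \ref{sec-unique} proves (ii) and (iii). Sections \ref{sec-exp}--\ref{sec-ex} prove (iv)--(vii) in turn. The comparison principles are collected in Appendix \ref{app}.

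\section{Steepness and Lyapunov stability of non-increasing fronts}\label{sec-basic}

In this section we establish the properties of fronts that need only (A1) and (A2). We write $v^h(t,x)=v(t,x-h)$. The reflection $v\mapsto1-v(t,-x)$ transforms \eqref{eq} into an equation of the same class and exchanges upper and lower bounds. Statements called \emph{symmetric} follow by this reflection.

Solutions satisfy $|v_t|\leq1+L$. So in time $1/(2+2L)$ a value cannot pass from above $3/4$ to below $1/4$, or conversely. It follows that every interface satisfies, for some $C_0$,
\begin{equation}\label{C0}
|X(t)-X(s)|\leq C_0\quad\text{for }|t-s|\leq1.
\end{equation}

\begin{thm}\label{thm-basic}
If \eqref{eq} has a transition front, then it has a non-increasing one. Any non-increasing front $U$, with interface $X$, has the following properties.
\begin{itemize}
\item[\rm(i)] For each $M$ there is $c>0$ such that $U(t,x-h)-U(t,x)\geq ch$ whenever $|x-X(t)|\leq M$ and $0\leq h\leq1$.
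\item[\rm(ii)] For each $\mu\in(0,\theta_0)$ there is $A\geq1$ such that, if $0<q\leq\mu$ and a solution $v$ satisfies $v(s)\leq U^\xi(s)+q$, then
$$
v(t)\leq U^{\xi+Aq}(t)+qe^{-\beta(t-s)/2},\quad t\geq s.
$$
The symmetric lower bound holds for $\mu\in(0,1-\theta_1)$.
\item[\rm(iii)] If $Y$ is the interface of any transition front, then $Y-X$ is bounded.
\end{itemize}
\end{thm}

\begin{lem}\label{lem-compact}
A sequence of non-increasing solutions on $[s_n,\infty)$, with $s_n\to-\infty$, has a subsequence converging pointwise to a non-increasing entire solution.
\end{lem}

\begin{proof}
Helly's theorem and a diagonal argument give convergence at rational times. The bound on $v_t$ extends it to all times. Dominated convergence applies in the time-integrated equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-basic}]
Let $u$ be a front. There is $H$ such that, for $h\geq H$ and all $(t,x)$, either $u(t,x)\geq\theta_1$ or $u(t,x+h)\leq\theta_0$. Lemma \ref{lem-comp}(iii) gives $u(t,x+h)\leq u(t,x)$ for $h\geq H$. Hence
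$$
u(s,x)\leq\sup_{y\geq x}u(s,y)\leq u(s,x-H).
$$
The solution starting at time $s$ from the middle function is non-increasing and stays between $u$ and $u^H$. Letting $s\to-\infty$ and using Lemma \ref{lem-compact}, we get a non-increasing front.

(i) For a large $R$ independent of $t$ and $h\in[0,1]$,
\begin{equation}\label{mass}
\int_{X(t)-R}^{X(t)+R}(U^h-U)\,dx=\int_{X(t)-R-h}^{X(t)-R}U\,dx-\int_{X(t)+R-h}^{X(t)+R}U\,dx\geq\frac h2.
\end{equation}
Use this at time $t-1$, together with Lemma \ref{lem-comp}(ii) and \eqref{C0}.

(ii) Take $\xi=0$ and $d=v-U$. Fix $\tau_0\leq1$ with $e^{(L+\beta/2)\tau_0}\leq1+\beta/2$ and $\mu e^{L\tau_0}<\theta_0$, and let $0<\tau\leq\tau_0$. By \eqref{lin-bound}, $d\leq qe^{L\tau}$ on $[s,s+\tau]$. So there is $M$, independent of $s$, $\tau$ and $q$, such that $v$ and $U$ lie in the same stable zone wherever $d>0$ and $|x-X(t)|\geq M$ during this time.

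If $|x-X(s+\tau)|\geq M+C_0$, then \eqref{lin} gives $d_t\leq qe^{L\tau_0}-(1+\beta)d$ whenever $d>0$. The function $qe^{-\beta(t-s)/2}$ satisfies the reverse inequality, so $d(s+\tau,x)\leq qe^{-\beta\tau/2}$. At the remaining points,
$$
d(s+\tau,x)\leq qe^{L\tau}\leq qe^{-\beta\tau/2}+C_1q\tau,\qquad C_1=C_1(L,\beta).
$$
Let $c$ be the constant in (i) for $M+C_0$. If also $C_1\tau\leq c$, we conclude that
$$
v(s+\tau)\leq U^{C_1q\tau/c}(s+\tau)+qe^{-\beta\tau/2}.
$$
Iterate this with $\tau=(t-s)/n$ and $n$ large. The shifts add up to at most $C_1c^{-1}(1+2/\beta)q$.

(iii) Let $u$ be a front with interface $Y$, and fix $0<\mu<\min\{\theta_0,1-\theta_1,1/4\}$. Choose $M$ so that $u$ and $U$ are within $\mu$ of their limits at distance at least $M$ from their interfaces. With $D=Y(s)-X(s)$ we have $u(s)\leq U^{D+2M}(s)+\mu$. Apply (ii) and evaluate at $x=Y(t)-M$. This gives $Y(t)-X(t)\leq D+4M+A\mu$ for all $t\geq s$. With the symmetric bound, it shows that $Y-X$ has bounded oscillation on $\R$.
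\end{proof}

\section{Uniqueness, monotonicity and attraction}\label{sec-unique}

Throughout this section $U$ is a non-increasing front with interface $X$. For a non-increasing function $G$, the L\'evy distance from $g$ to $G$ is
$$
\rho(g,G)=\inf\{\ep>0:\ G(x+\ep)-\ep\leq g(x)\leq G(x-\ep)+\ep\ \text{ for all }x\}.
$$
If $U$ is uniformly continuous, convergence to $U^\xi$ in this distance is uniform convergence.

\begin{thm}\label{thm-unique}
\begin{itemize}
\item[\rm(i)] Suppose $U$ has no shock at $-\infty$. Then for every transition front $u$ there is $\xi$ such that
\begin{equation}\label{shift}
U^\xi(t,x+)\leq u(t,x)\leq U^\xi(t,x-)\quad\text{for all }(t,x).
\end{equation}
In particular, $u$ is strictly decreasing in $x$.
\item[\rm(ii)] Suppose $U$ has no shock at $+\infty$. Then for every solution $v$ with a front-like datum there is $\xi$ such that $\rho(v(t),U^\xi(t))\to0$ as $t\to\infty$.
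\end{itemize}
\end{thm}

We prove both parts at once. Fix $\si\in\{+,-\}$. \emph{Eventually} means for all $t$ in some half-line directed to $\si\infty$. The symbol $o(1)$ refers to $t\to\si\infty$ and is uniform in $x$. A solution $v$ \emph{follows $X$} if, for each $\ep>0$, there is $M$ such that eventually $v\geq1-\ep$ for $x\leq X(t)-M$ and $v\leq\ep$ for $x\geq X(t)+M$. Put
$$
\om_J(h)=\sup_{|\eta|\leq h}\|J(\cdot+\eta)-J\|_{L^1},\qquad |g|_*=\sup_{x}\int_x^{x+1}|g|.
$$
Then $\om_J(h)\to0$ as $h\to0$. A shift of a solution $v$ by at most $h$ changes $J\ast v$ by at most $\om_J(h)$, even if $v$ is discontinuous.

\begin{lem}\label{lem-pos}
For $m,R,M>0$ there is $\ga>0$ with the following property. Let $d$ be a difference of two solutions such that $d\geq-o(1)$ and, eventually, $\int_{|y-X(t)|\leq R}d_+\,dy\geq m$. Then eventually $J\ast d\geq2\ga$ for $|x-X(t)|\leq M$.
\end{lem}

\begin{proof}
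Choose $R_0$ with $\int_{-R_0}^{R_0}J\geq\frac12$. Lemma \ref{lem-comp}(ii) and \eqref{C0} give $d\geq\ga'-o(1)$ for $|x-X(t)|\leq M+R_0$, where $\ga'=\ga'(m,R,M)>0$. So $J\ast d\geq\ga'/2-o(1)$ for $|x-X(t)|\leq M$.
\end{proof}

\begin{lem}\label{lem-inherit}
Let $v_1,v_2$ be solutions on a half-line $I$ directed to $\si\infty$. Let $d=v_1-v_2$, $M,\ga>0$ and $c=\ga/(L+3)$. Assume that, for $t\in I$,
\begin{itemize}
\item $v_1$ and $v_2$ lie in the same stable zone when $|x-X(t)|\geq M$;
\item $J\ast d\geq\ga$ when $|x-X(t)|\leq M+C_0$, and $J\ast d\geq-c/2$ everywhere.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\rm(i)] For $c'\in\{c/2,c\}$, the set $\{x:d(t,x)\leq-c'\}$ shrinks as $t\in I$ increases.
\item[\rm(ii)] Given any family of such pairs, with the same $I$, $M$ and $\ga$, either $d\geq-o(1)$ uniformly over the family, or eventually at each time some member satisfies $d(t,x)\leq-c$ at some point.
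\end{itemize}
\end{lem}

\begin{proof}
Fix $x$ and use \eqref{lin}. We have
\begin{equation}\label{push}
d_t\geq\ga-(L+1)c=2c\quad\text{if }|x-X(t)|\leq M+C_0\text{ and }-c\leq d\leq0.
\end{equation}
If $|x-X(t)|\geq M$ and $d=-c'$, then $d_t\geq-c/2+(1+\beta)c'>0$. So $d(\cdot,x)$ can meet the level $-c'$ only with positive derivative, which proves (i).

Suppose $d(s,\cdot)>-c$ for some $s\in I$. By (i) this persists. Let $t\in I$ with $t\geq s+1$, and let $|x-X(t)|\leq M$. By \eqref{C0}, estimate \eqref{push} applies on $[t-1,t]$ whenever $d\leq0$, so $d(t,x)>0$. Lemma \ref{lem-comp}(iii) now gives
\begin{equation}\label{decay}
d(t,\cdot)\geq-e^{-\beta(t-s-1)},\qquad t\in I,\ t\geq s+1.
\end{equation}
Suppose the second alternative in (ii) fails. If $\si=+$, then $d(s,\cdot)>-c$ at some time $s\in I$ for all members, and \eqref{decay} gives the first alternative. If $\si=-$, then by (i) this holds at every $s\in I$, and letting $s\to-\infty$ gives $d\geq0$.
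\end{proof}

\begin{prop}\label{prop-main}
Let $v$ follow $X$, and suppose there is no $\xi$ with $\rho(v(t),U^\xi(t))=o(1)$. Then $U$ has a shock at $\si\infty$. If $v$ is non-increasing, then one of $U$ and $v$ has shocks at $\si\infty$ at two different points.
\end{prop}

\begin{proof}
Define
\begin{gather*}
\xi^-=\sup\{h:v\geq U^h-o(1)\},\qquad \xi^+=\inf\{h:v\leq U^h+o(1)\},\\
e(t,h)=\sup_{z-x\geq h}\big(v(t,z)-v(t,x)\big)_+,\qquad h_*=\inf\{h>0:e(t,h)=o(1)\}.
\end{gather*}
For large shifts, the order in question can be violated only where both values lie in the same stable zone. So the three sets are nonempty by Lemma \ref{lem-comp}(iii). Since $v$ follows $X$, the three numbers are finite. If $\xi^-=\xi^+$, then $\rho(v,U^{\xi^-})=o(1)$. Hence $\xi^-\neq\xi^+$. Call $\xi^\pm$ \emph{attained} if $\liminf_{t\to\si\infty}|v(t)-U^{\xi^\pm}(t)|_*=0$.

\medskip
\noindent\textbf{Step 1.} \emph{If $h_*>0$, there are $c>0$, $0<\ka\leq\min\{1,h_*/3\}$ and a half-line $I$ directed to $\si\infty$ such that:}
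\begin{itemize}
\item[(a)] \emph{for each $t\in I$ there are $x,z$ with $|z-x-h_*|\leq\ka$ and $v(t,z)\geq v(t,x)+c$;}
\item[(b)] \emph{if $h_*-2\ka\leq z-y\leq h_*+\ka$ and $v(t,z)\geq v(t,y)+c/2$ for some $t\in I$, then this inequality holds at all earlier times in $I$.}
\end{itemize}

Let $d_h(t,x)=v(t,x)-v(t,x+h)$. Fix $M$ so that eventually, for all $h\in[0,h_*+1]$, the two values lie in the same stable zone when $|x-X(t)|\geq M$. For $h\in(h_*,h_*+1]$ we have $d_h\geq-o(1)$. As in \eqref{mass}, eventually $\int_{|y-X(t)|\leq R}d_h\,dy\geq h_*/2$, with $R$ independent of $h$. Lemma \ref{lem-pos} gives $\ga$, independent of $h$, such that eventually $J\ast d_h\geq2\ga$ for $|x-X(t)|\leq M+C_0$.

Put $c=\ga/(L+3)$ and choose $\ka$ with $\om_J(3\ka)\leq c/4$. By comparison with $d_{h_*+\ka}$, all $d_h$ with $h\in[h_*-2\ka,h_*+\ka]$ satisfy the assumptions of Lemma \ref{lem-inherit} on one half-line. Part (i) of that lemma gives (b). Since $e(t,h_*+\ka)$ tends to $0$ and $e(t,h_*-\ka)$ does not, part (ii) for the family $|h-h_*|\leq\ka$ gives (a).

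\medskip
\noindent\textbf{Step 2.} \emph{If both $\xi^-$ and $\xi^+$ are attained, then $h_*=0$.}

Suppose $h_*>0$ and put $\eta=\ka/2$. We can choose $t'<t$ in $I$ such that
\begin{align*}
|v(t)-U^{\xi^-}(t)|_*&<c\eta/16,& v(t)&\geq U^{\xi^--\eta}(t)-c/8,\\
|v(t')-U^{\xi^+}(t')|_*&<c\eta/16,& v(t')&\leq U^{\xi^++\eta}(t')+c/8.
\end{align*}
Take $x,z$ from (a) at time $t$. By Chebyshev's inequality there is $y\in(x+\eta,x+2\eta)$ at which both $|v(t)-U^{\xi^-}(t)|$ and $|v(t')-U^{\xi^+}(t')|$ are less than $c/8$. Then
$$
v(t,y)\leq U(t,x+\eta-\xi^-)+\frac c8\leq v(t,x)+\frac c4\leq v(t,z)-\frac{3c}4 .
$$
By (b), $v(t',z)\geq v(t',y)+c/2$. But $z-y\geq h_*-2\ka\geq\eta$, so
$$
v(t',z)\leq U(t',y-\xi^+)+\frac c8\leq v(t',y)+\frac c4,
$$
a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{If $h_*=0$, then neither $\xi^-$ nor $\xi^+$ is attained.}

Suppose $|v(t_n)-U^\xi(t_n)|_*\to0$ with $t_n\to\si\infty$. For $0<\ep\leq1$,
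$$
v(t_n,x)\leq\frac1\ep\int_{x-2\ep}^{x-\ep}v(t_n,y)\,dy+e(t_n,\ep)\leq U^\xi(t_n,x-2\ep)+o(1),
$$
and symmetrically from below. So $\rho(v(t_n),U^\xi(t_n))\to0$. By Theorem \ref{thm-basic}(ii),
\begin{equation}\label{levy}
\rho(v(t),U^\xi(t))\leq(1+A)\rho(v(s),U^\xi(s)),\qquad t\geq s,
\end{equation}
whenever the right side is small. For either sign $\si$ this gives $\rho(v,U^\xi)=o(1)$, contrary to our assumption.

\medskip
\noindent\textbf{Step 4.} \emph{If $\xi^-$ is not attained, there is $x^-$ such that $U$ has a shock at $x^--\xi^-$ and, if $v$ is non-increasing, $v$ has a shock at $x^-$. The symmetric statement holds for $\xi^+$, with a point $x^+$.}

Let $m=\liminf|v-U^{\xi^-}|_*\in(0,1]$ and $d_h=v-U^h$. Fix $M$ so that eventually, for all $|h-\xi^-|\leq1$, the values $v$ and $U^h$ lie in the same stable zone when $|x-X(t)|\geq M$. For $\xi^--m/4<h<\xi^-$ we have $d_h\geq-o(1)$. Since $|U^h-U^{\xi^-}|_*\leq|h-\xi^-|$, eventually $|(d_h)_+|_*\geq m/2$. As $v$ follows $X$, eventually $\int_{|y-X(t)|\leq R}(d_h)_+\,dy\geq m/3$, with $R$ independent of $h$.

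Let $\ga$ be given by Lemma \ref{lem-pos} for the width $M+C_0$, and put $c=\ga/(L+3)$. Choose $0<\ka<m/4$ with $\om_J(2\ka)\leq c/4$. By comparison with $d_{\xi^--\ka}$, Lemma \ref{lem-inherit} applies to $d_{\xi^-+\eta}$ for each $\eta\in(0,\ka)$. By the definition of $\xi^-$, the sets
$$
E_\eta(t)=\{y:\ v(t,y)\leq U(t,y-\xi^--\eta)-c\}
$$
are eventually nonempty. They shrink as $t$ increases, and eventually lie within a distance $M'$ of $X(t)$, where $M'$ does not depend on $\eta$. Hence there is a point $x_\eta$ which eventually belongs to the closure of $E_\eta(t)$. Any two of these points are within $2M'$ of each other, so $x_\eta\to x^-$ along some sequence $\eta\to0$.

For $y\in E_\eta(t)$, the bound $v\geq U^{\xi^--\eta}-o(1)$, used at $y$ and at $y-2\eta$, gives
\begin{align*}
U(t,y-\xi^--\eta)-U(t,y-\xi^-+\eta)&\geq c-o(1),\\
v(t,y-2\eta)-v(t,y)&\geq c-o(1).
\end{align*}
Given $\ep>0$, take $\eta$ small along the sequence and $y$ close to $x_\eta$. By monotonicity we obtain the inequality of Definition \ref{def-shock}, with lower bound $c$, for $U$ at $x^--\xi^-$. If $v$ is non-increasing, we also obtain it for $v$ at $x^-$.

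\medskip
By Steps 2 and 3, at least one of $\xi^\pm$ is not attained, so $U$ has a shock by Step 4. If $v$ is non-increasing, then $h_*=0$ and neither is attained. Since $\xi^-\neq\xi^+$, either $x^-\neq x^+$ or $x^--\xi^-\neq x^+-\xi^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
(i) By Theorem \ref{thm-basic}(iii), $u$ follows $X$ for $\si=-$. Proposition \ref{prop-main} gives $\xi$ with $\rho(u(s),U^\xi(s))\to0$ as $s\to-\infty$. By \eqref{levy} this distance vanishes at all times, which is \eqref{shift}. Strict monotonicity follows from Theorem \ref{thm-basic}(i).

(ii) A front-like datum at time $s$ lies between $U^{-R}(s)-\mu^-$ and $U^R(s)+\mu^+$ for some $R$, $\mu^-<1-\theta_1$ and $\mu^+<\theta_0$. By Theorem \ref{thm-basic}(ii), $v$ follows $X$ for $\si=+$. Apply Proposition \ref{prop-main}.
\end{proof}

\section{Uniform exponential stability}\label{sec-exp}

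In this section we determine when a non-increasing front $U$, with interface $X$, has the uniform stability property established in \cite{SS} under the unbalanced condition. Put $\mu_0=\min\{\theta_0,1-\theta_1\}$.

\begin{thm}\label{thm-exp}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $U$ is Lipschitz in $x$, uniformly in $t$.
\item[\rm(b)] For all $R>0$ and $\mu\in(0,\mu_0)$ there are $C,\nu>0$ with the following property. If $s\in\R$ and a solution $v$ satisfies $U^{-R}(s)-\mu\leq v(s)\leq U^R(s)+\mu$, then there is $\xi\in[-C,C]$ such that
$$
\|v(t)-U^\xi(t)\|\leq Ce^{-\nu(t-s)}\|v(s)-U(s)\|,\quad t\geq s.
$$
\end{itemize}
Both hold if $\sup f[t;u,v]<1$, or if $|X(t)-X(s)|\geq c|t-s|-C'$ for some $c,C'>0$ and all $s,t$.
\end{thm}

By Theorem \ref{thm-basic}(ii), every solution with a front-like datum enters the class in (b) after a finite time. Under (a) the front has no shock, so Theorem \ref{thm-unique}(i) applies as well.

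Say that $v$ has the \emph{bracket} $(\xi,h,q)$ at time $s$ if $U^\xi(s)-q\leq v(s)\leq U^{\xi+h}(s)+q$. Fix $\mu\in(0,\mu_0)$, and let $A$ serve for both bounds in Theorem \ref{thm-basic}(ii).

\begin{lem}\label{lem-squeeze}
Assume (a) and let $h_0>0$. There are $\ka,\eta\in(0,1)$ and $T_*>0$ such that a bracket $(\xi,h,\eta h)$ at any time $s$, with $0<h\leq h_0$, yields a bracket $(\xi',h',\eta h')$ at time $s+T_*$, with $h'=(1-\ka/2)h$ and $|\xi'-\xi|\leq h$.
\end{lem}

\begin{proof}
Let $K$ be the Lipschitz constant and $\ep=1/(8A)$. Choose $T>1$ with $Ke^{-\beta(T-1)}\leq\ep$. Let $z$ be the solution whose datum at time $s$ is $v(s)$ truncated to lie between $U^\xi(s)$ and $U^{\xi+h}(s)$. Then $U^\xi\leq z\leq U^{\xi+h}$ and $\|v(s+T)-z(s+T)\|\leq e^{LT}\eta h$. Choose $M=M(h_0)$ so that $U^\xi$ and $U^{\xi+h_0}$ lie in the same stable zone outside the strip $|x-\xi-X(t)|\leq M$.

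As in \eqref{mass}, one of $z-U^\xi$ and $U^{\xi+h}-z$ has integral at least $h/4$ at time $s$ over an interval of fixed length centered at $\xi+X(s)$. We treat the first case, the second being symmetric. By Lemma \ref{lem-comp}(ii), $z-U^\xi\geq\ga h$ in the strip for $t\in[s+1,s+T]$, where $\ga=\ga(T,h_0)>0$.

Choose $\ka\in(0,1)$ with $K\ka\leq\ga$ and $2\ep\ka h_0\leq\mu$. During this time, $z-U^{\xi+\ka h}$ is nonnegative in the strip and at least $-K\ka h$ everywhere. By Lemma \ref{lem-comp}(iii), it is at least $-\ep\ka h$ at time $s+T$. With $\eta=\ep\ka e^{-LT}$, the solution $v$ thus has the bracket $(\xi+\ka h,(1-\ka)h,2\ep\ka h)$ at time $s+T$.

Now apply Theorem \ref{thm-basic}(ii). The width becomes $(1-\ka)h+4A\ep\ka h=h'$, and after a fixed further time the error is at most $\eta h/2\leq\eta h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Assume (a). Let $h_0=2R+2A\mu$ and $r=\|v(s)-U(s)\|$; we may assume $r>0$. If $r\leq\eta h_0$, then $v$ has the bracket $(0,r/\eta,r)$ at time $s$. Otherwise Theorem \ref{thm-basic}(ii) gives the bracket $(-R-A\mu,h_0,\eta h_0)$ after a fixed time. In both cases we may iterate Lemma \ref{lem-squeeze}, starting from a width at most $r/\eta$. The shifts converge geometrically to a limit $\xi$. By (a), $\|v-U^\xi\|\leq Cr(1-\ka/2)^n$ after the $n$-th step. Estimate \eqref{lin-bound} covers the intermediate times, and (b) follows.

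For $0<h\leq1$ let $D=U-U^{-h}\geq0$ and $D_h=\sup D$. Since $\int_\R D\,dx=h$,
\begin{equation}\label{JD}
0\leq J\ast D\leq\|J\|_{L^\infty}h.
\end{equation}
Assume (b). Fix $s$ and $x_0$, and let $v(s)$ equal $U(s)$ except that $v(s,x_0)=U(s,x_0+h)$. Then $v=U$ for $x\neq x_0$ at all later times, so Theorem \ref{thm-basic}(i) forces $\xi=0$ in (b). Hence $|v(s+T,x_0)-U(s+T,x_0)|\leq D_h/2$ for a fixed $T$.

The functions $v(\cdot,x_0)$ and $U(\cdot,x_0+h)$ agree at time $s$. They solve ODEs whose forcing terms differ by $J\ast D(\cdot,x_0)$. By \eqref{JD} and Gronwall's inequality, they differ by at most $C_Th$ at time $s+T$. Taking the supremum over $s$ and $x_0$ gives $D_h\leq D_h/2+C_Th$, which is (a).

Finally, \eqref{lin} and \eqref{JD} give $D_t\leq\|J\|_{L^\infty}h+(k-1)D$. So (a) follows by integration from $-\infty$ if
$$
\int_s^t(k(\tau,x)-1)\,d\tau\leq C-\ep(t-s)
$$
for some $C,\ep>0$, uniformly in $s\leq t$, $x$ and $h$. This is clear if $\sup f[t;u,v]<1$. Under the condition on $X$, each fixed $x$ spends only a bounded time within a given distance of $X(t)$, and $k\leq-\beta$ at all other times.
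\end{proof}

\section{Existence of non-increasing transition fronts}\label{sec-exist}

In this section we assume (A1)--(A4) and prove the following.

\begin{thm}\label{thm-exist}
Equation \eqref{eq} has a non-increasing transition front.
\end{thm}

The point is to show that $1$ invades $\theta(t)$ faster than $\theta(t)$ invades $0$. We derive this from the spreading of the random walk $S_t$ of Appendix \ref{app}, without using exponential instability of $\theta(t)$. Fix $\mu\in(0,\mu_0)$. Let $z_s^+$ and $z_s^-$ be the solutions with data
$$
z_s^+(s,x)=\begin{cases}1-\mu,&x<0,\\ \theta(s),&x\geq0,\end{cases}
\qquad
z_s^-(s,x)=\begin{cases}\theta(s),&x\leq0,\\ \mu,&x>0.\end{cases}
$$
The numbers $R(T,\ep)$ are those of Lemma \ref{lem-comp}(i).

\begin{lem}\label{lem-walk}
There is $c>0$ such that, for all $t\geq s$,
$$
z_s^+(t,x)\geq\theta(t)+c\,\P(S_{t-s}>x),\qquad z_s^-(t,x)\leq\theta(t)-c\,\P(S_{t-s}<x).
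$$
\end{lem}

\begin{proof}
By symmetry it suffices to treat $z^+_s$. The function $p(t,x)=\P(S_{t-s}>x)$ solves $p_t=J\ast p-p$. Under (A4)(a), $\theta(t)+\eta e^{b(t)}p$ is a sub-solution for small $\eta>0$, and it lies below $z_s^+$ at time $s$.

Assume (A4)(b), with period $T_0$. By (A3), $\theta$ is $T_0$-periodic and the period map moves every point of $(\theta(0),1)$ upward. Let $\varphi(t,r)$ solve the ODE with $\varphi(0,r)=\theta(0)+r$. For $0\leq t\leq T_0$, the derivative $\varphi_r=\exp\int_0^tf_u(\tau,\varphi)\,d\tau$ lies in $[e^{-LT_0},e^{LT_0}]$ and is Lipschitz in $r$, with some constant $K$. Set
$$
\Psi(t,p)=\varphi\big(t,\eta(p+p^2)\big),\qquad 0\leq t<T_0,\quad 0\leq p\leq1,
$$
and extend $\Psi$ periodically in $t$. For small $\eta$ we have $\Psi_{pp}\geq2\eta e^{-LT_0}-9K\eta^2\geq0$ almost everywhere. By convexity,
$$
J\ast\Psi(t,p)-\Psi(t,p)\geq\Psi_p(t,p)(J\ast p-p).
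$$
So $\Psi(t,p(t,x))$ is a sub-solution on each period, and it jumps downward at the multiples of $T_0$. Since $e^{-LT_0}\eta p\leq\Psi-\theta\leq2e^{LT_0}\eta p$, comparison gives the claim for small $\eta$.
\end{proof}

\begin{lem}\label{lem-counter}
There are $T>0$ and $m\in\R$ such that, for all $s$,
$$
z_s^+(s+T,m+1)\geq1-\mu/2,\qquad z_s^-(s+T,m-1)\leq\mu/2.
$$
\end{lem}

\begin{proof}
By (A3) there is $T_2$ such that the ODE solutions starting from $\theta\pm c/3$ at any time are within $\mu/4$ of their limits after time $T_2$. Put $K=R(T_2,\mu/4)+1$.

By dominated convergence, $\|J^{\ast n}\|_{L^\infty}\leq\frac1{2\pi}\int|\hat J|^n\to0$. So there is $T_1$ such that $S_{T_1}$ lies in any given interval of length $2K$ with probability at most $1/6$. Let $m$ be a median of $S_{T_1}$. By Lemma \ref{lem-walk}, at time $s+T_1$ we have $z_s^+\geq\theta+c/3$ for $x\leq m+K$, and $z_s^-\leq\theta-c/3$ for $x\geq m-K$. Compare with the ODE solutions by Lemma \ref{lem-comp}(i), and take $T=T_1+T_2$.
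\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Let $v$ start from $\mathbf 1_{(-\infty,0)}$ at time $s_0$. It is non-increasing, and by Lemma \ref{lem-comp}(i) it has limits $1$ and $0$ at each time. Define
$$
x_-(t)=\sup\{x:v(t,x)\geq1-\mu\},\quad x_+(t)=\inf\{x:v(t,x)\leq\mu\},\quad \Delta=x_+-x_-.
$$
Put $\de=\mu e^{-LT}/4$ and $R_1=R(T,\mu/4)+|m|+1$. Fix $s\geq s_0$, and suppose first that
\begin{equation}\label{plateau}
v(s,x_-(s)+R_1)\geq\theta(s)-\de\quad\text{and}\quad v(s,x_+(s)-R_1)\leq\theta(s)+\de.
\end{equation}
Then $v(s,x)\geq z_s^+(s,x-x_-(s))-\de$ for $x\leq x_-(s)+R_1$. Lemmas \ref{lem-counter} and \ref{lem-comp}(i) give $x_-(s+T)\geq x_-(s)+m+1$. Symmetrically, $x_+(s+T)\leq x_+(s)+m-1$. Hence $\Delta(s+T)\leq\Delta(s)-2$.

Suppose next that \eqref{plateau} fails, say $v(s,x_+(s)-R_1)>\theta(s)+\de$; the other case is symmetric. Choose $T'$ so that the ODE solutions starting from $\theta\pm\de$, $\mu$ and $1-\mu$ at any time are within $\mu/2$ of their limits after time $T'$. With $R'=R(T',\mu/2)$, Lemma \ref{lem-comp}(i) gives
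$$
x_-(s+T')\geq x_+(s)-R_1-R',\qquad x_+(s+T')\leq x_+(s)+R'.
$$
So $\Delta(s+T')\leq\Delta_0:=R_1+2R'$.

Since $\Delta(s_0)=0$, we obtain times $s_0<s_1<\cdots$, with gaps equal to $T$ or $T'$, at which $\Delta\leq\Delta_0$. Given $\ep>0$, choose $T_\ep>0$ with $\mu e^{-\beta T_\ep}\leq\ep/2$. For $t\geq s_0+T_\ep$ there is $j$ with $T_\ep\leq t-s_j\leq T_\ep+T+T'$. Starting at time $s_j$, compare with the ODE solutions issuing from $\mu$ and $1-\mu$. Lemma \ref{lem-comp}(i) gives $\Delta_\ep$, independent of $s_0$ and $t$, such that
\begin{equation}\label{width}
\text{for every }x,\quad v(t,x)\geq1-\ep\quad\text{or}\quad v(t,x+\Delta_\ep)\leq\ep.
\end{equation}

Shift $v$ so that $v(0,-1)\geq\frac12\geq v(0,1)$, and let $s_0\to-\infty$. Lemma \ref{lem-compact} yields a non-increasing entire solution $U$ which satisfies this normalization, and \eqref{width} for all $t$ and $\ep$. By \eqref{width}, $U(t,\cdot)$ has limits $1$ and $0$ unless it is identically $0$ or $1$. The latter is excluded by the normalization and by uniqueness for the Cauchy problem, which holds in both time directions. Then \eqref{width} shows that $X(t)=\sup\{x:U(t,x)\geq\frac12\}$ is an interface.
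\end{proof}

\section{Nonlinearities with concave derivative}\label{sec-concave}

In this section we assume (A1), (A2) and (C). The front may be pinned, and may have a shock.

\begin{thm}\label{thm-concave}
Equation \eqref{eq} has a non-increasing transition front $U$. Every non-increasing transition front is a shift of $U$ in the sense of \eqref{shift}. For every solution $v$ with a non-increasing front-like datum there is $\xi$ such that $\rho(v(t),U^\xi(t))\to0$ as $t\to\infty$.
\end{thm}

\begin{lem}\label{lem-ode}
Assumptions (A3) and (A4)(a) hold.
\end{lem}

\begin{proof}
Fix $t$ and write $\phi=f_u(t,\cdot)$. Then
$$
g(u):=\frac{f(t,u)}{u(1-u)}=\int_0^1\big[\phi(su)-\phi(1-s+su)\big]\,ds,\qquad |g|\leq2L.
$$
We have $\int_0^1\phi=0$, and $\phi\leq-\beta$ in the stable zones. By concavity, the slopes of $\phi$ are at least $\beta$ on $[0,\theta_0]$ and at most $-\beta$ on $[\theta_1,1]$. For $u<v$, the integrand of $g(v)-g(u)$ is nonnegative by concavity, and is at least $2\beta s(v-u)$ for $s\leq\mu_0$. Hence
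\begin{equation}\label{gmono}
g(v)-g(u)\geq\beta\mu_0^2(v-u).
\end{equation}

The interval $[\theta_0,\theta_1]$ is backward invariant for the ODE, so it contains an entire solution $\theta(t)$. Let $\ell(u)=\log\frac u{1-u}$. For an ODE solution $u>\theta$, \eqref{gmono} gives $(\ell(u)-\ell(\theta))'\geq\beta\mu_0^2(u-\theta)$. If $u(s)=\theta(s)+\de$, then $\ell(u)-\ell(\theta)\geq4\de$ at all later times. So $u-\theta$ is bounded below by a positive constant depending only on $\de$, and $\ell(u)$ grows at least linearly. The case $u<\theta$ is symmetric. This proves (A3).

Let $b=\log(\theta(1-\theta))$, so that $b'=(1-2\theta)g(\theta)$. Then
$$
f[t;u,\theta]=u(1-u)\frac{g(u)-g(\theta)}{u-\theta}+(1-u-\theta)g(\theta)\geq\beta\mu_0^2u(1-u)+b'-2L|u-\theta|,
$$
which gives (A4)(a).
\end{proof}

By Theorem \ref{thm-exist} there is a non-increasing front $U$. Let $X$ be its interface.

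\begin{lem}\label{lem-one}
A non-increasing solution $v$ which follows $X$ has at most one shock at $\si\infty$.
\end{lem}

\begin{proof}
Suppose there are shocks at $x_1<x_2$, and let $c>0$ be smaller than both infima in Definition \ref{def-shock}. For $0<\ep<\min\{1,(x_2-x_1)/2\}$, let $y_1<y_2<y_3<y_4$ be the points $x_1\pm\ep$ and $x_2\pm\ep$. Put $u_i(t)=v(t,y_i)$ and $m_i(t)=J\ast v(t,y_i)$, and write $u_{ij}=u_i-u_j$ and $m_{ij}=m_i-m_j$. Eventually $u_{12},u_{34}\geq c$, so the cross ratio
$$
Q=\frac{u_{12}u_{34}}{u_{13}u_{24}}
$$
lies in $[c^2,1]$. The equation gives
$$
(\log Q)'=\frac{m_{12}}{u_{12}}+\frac{m_{34}}{u_{34}}-\frac{m_{13}}{u_{13}}-\frac{m_{24}}{u_{24}}+F,
$$
where $F=f[t;u_1,u_2]+f[t;u_3,u_4]-f[t;u_1,u_3]-f[t;u_2,u_4]$. If $u_2=u_3$, then $F=0$. Otherwise $F$ equals $u_{23}u_{14}$ times the third divided difference of $f(t,\cdot)$ at $u_1,\dots,u_4$. This is nonpositive because $f_u(t,\cdot)$ is concave.

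As in \eqref{JD}, $m_{12},m_{34}\leq2\ep\|J\|_{L^\infty}$ and $m_{24}\geq0$. Since $v$ follows $X$, the point $x_1$ eventually stays within a bounded distance of $X(t)$. Apply Lemma \ref{lem-pos} to $v-v^{x_1-x_2}\geq0$, whose integral near $X(t)$ is bounded below as in \eqref{mass}. It gives $m_{13}\geq\ga$ eventually, with $\ga>0$ independent of $\ep$. For small $\ep$ we conclude that eventually
$$
(\log Q)'\leq4\ep\|J\|_{L^\infty}/c-\ga\leq-\ga/2.
$$
This is impossible for a function bounded on a half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-concave}]
Existence was noted above. Lemma \ref{lem-one}, applied to $U$ and to $v$, rules out the conclusion of Proposition \ref{prop-main} for non-increasing $v$. The two remaining assertions now follow as in the proof of Theorem \ref{thm-unique}.
\end{proof}

\begin{rem}\label{rem-nonmono}
{\rm Monotonicity is needed in both assertions, by a known construction (cf.\ \cite{BC,BFRW}). Let $f=50u(1-u)(u-\frac12)$. The function $u-f(u)$ has inverse branches $G_0:[0,1]\to[0,\frac1{10}]$ and $G_1:[0,1]\to[\frac9{10},1]$. Both are contractions, with $G_0(0)=0$ and $G_1(1)=1$. Let $E=(-\infty,0)\cup(1,2)$. The map sending $u$ to $G_1(J\ast u)$ on $E$ and to $G_0(J\ast u)$ off $E$ has a fixed point. It is a stationary front which is not monotone.}
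\end{rem}

\section{Counterexamples}\label{sec-ex}

In this section $J$ satisfies (A1) and is smooth, even and supported in $[-1,1]$.

\begin{thm}\label{thm-ex}
\begin{itemize}
\item[\rm(i)] There is a smooth $f=f(u)$ satisfying (A2), whose only zeros $0,\frac12,1$ are simple, for which \eqref{eq} has a continuum of non-increasing stationary fronts, no two of which are shifts of each other.
\item[\rm(ii)] There is $f\in C^1(\R\times[0,1])$, periodic in $t$ and satisfying (A2) and (A3), for which \eqref{eq} has no transition front.
\item[\rm(iii)] There is a smooth $f=f(u)$ satisfying (H2) and (H3) of \cite{SS}, including the unbalanced condition, for which \eqref{eq} has no transition front.
\end{itemize}
\end{thm}

The nonlinearity in (i) satisfies (H2)--(H4) of \cite{SS} except for the unbalanced condition. In (ii) we prescribe a solution and read off the nonlinearity, a device also used in \cite{Zl}. Part (iii) is the familiar terrace mechanism (cf.\ \cite{FM,Zl}). We include it because the question is raised in \cite{SS}.

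\begin{proof}[Proof of (i)]
Choose a smooth $f$ with $f(1-u)=-f(u)$ and $f<0$ on $(0,\frac12)$, such that $f=-3u$ on $[0,\frac18]$ and $f=\frac12(u-\frac12)$ on $[\frac25,\frac35]$. Let $\mathcal K$ be the set of non-increasing $u:\R\to[0,1]$ with $u(x)+u(-x)=1$. For $a>0$ with $\om_J(a)\leq\frac1{20}$, define
$$
\mathcal T_au(x)=\begin{cases}\frac14(3+J\ast u(x)),&x<-a,\\ \frac12+2(J\ast u(x)-\frac12),&|x|\leq a,\\ \frac14J\ast u(x),&x>a.\end{cases}
$$
For $u\in\mathcal K$ we have $J\ast u\in\mathcal K$ and $J\ast u(0)=\frac12$. So the three expressions lie in $[\frac78,1]$, $[\frac25,\frac35]$ and $[0,\frac18]$, respectively, and $\mathcal T_a$ maps $\mathcal K$ into itself. For $u,v\in\mathcal K$ and $|x|\leq a$ we have $|J\ast(u-v)(x)|\leq\om_J(a)\|u-v\|$. Hence $\mathcal T_a$ is a contraction.

Its fixed point $U_a$ solves $J\ast U_a-U_a+f(U_a)=0$. Also $U_a(\infty)=\frac14U_a(\infty)$, so $U_a$ is a front. It jumps exactly at $\pm a$, so different values of $a$ give fronts which are not shifts of each other.
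\end{proof}

\begin{proof}[Proof of (ii)]
We construct a periodic solution $W$ connecting $1$ to $\frac12$ which does not advance, although every ODE orbit in $(\frac12,1)$ tends to $1$.

\medskip
\noindent\textbf{Step 1. The solution $W$.} Choose smooth functions $w$ and $a$ such that
\begin{itemize}
\item $w'<0$, $w(y)=1-e^y$ for $y\leq-1$, and $w(y)=\frac12+\frac1y$ for $y\geq10$;
\item $a(y)=0$ for $y\leq-3$, $a(y)>0$ for $y>-3$, and $a(y)=y^{-1/3}$ for $y\geq10$.
\end{itemize}
For small $\ep>0$ put
$$
w_\ep(x)=w(\ep x),\quad q=-w_\ep',\quad B(x)=\ep^{1/3}a(\ep x),\quad r(x)=\frac{\ep}{1+(\ep x)_+}.
$$
All constants below are independent of $\ep$. For $j\leq2$ we have $q^{(j)}=O(r^jq)$ and $B^{(j)}=O(r^{j+1/3})$. Also $B\geq cr^{1/3}$ for $\ep x\geq-2$. The functions $q$ and $r$ vary by a bounded factor on intervals of unit length. With $\phi=x+t$, define
$$
W(t,x)=w_\ep(x)-q(x)B(x)\sin\phi .
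$$
Let $\la=1-\int J(y)\cos y\,dy>0$ and $D=(J\ast w_\ep-w_\ep)/q$. Since $J$ is even, $D=O(r)$ and $D'=O(r^2)$. For $\ep x\leq-2$ we have $D=-\ep^{-1}(\int J(y)e^{\ep y}dy-1)\leq-c\ep$. Moreover,
\begin{equation}\label{Wexp}
\begin{split}
-W_x&=q\big(1+B\cos\phi+O(r^{4/3})\big),\\
J\ast W-W&=q\big(D+\la B\sin\phi+O(r^{4/3})\big).
\end{split}
\end{equation}
So for small $\ep$, $W(t,\cdot)$ is a decreasing diffeomorphism of $\R$ onto $(\frac12,1)$.

\medskip
\noindent\textbf{Step 2. The nonlinearity.} Define $f$ on $\R\times(\frac12,1)$ by
$$
f(t,W)=W_t-J\ast W+W.
$$
It is smooth and $2\pi$-periodic in $t$, and $W$ solves \eqref{eq}. Near $u=1$ it is a positive constant times $1-u$. Differentiating the definition gives $f_u(t,W)=O(r^{1/3})$, while $f(t,W)$ and $f_t(t,W)$ are $O(q)$. Thus $f$, $f_u$ and $f_t$ tend to $0$ uniformly as $u\to\frac12$. The extension defined by $f(t,1-u)=-f(t,u)$ is therefore $C^1$ on $\R\times[0,1]$ and satisfies (A2).

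\medskip
\noindent\textbf{Step 3. The period map.} Write an ODE solution in $(\frac12,1)$ as $W(t,x(t))$. By \eqref{Wexp},
$$
x'=\frac{J\ast W-W}{-W_x}=D+\la B\sin\phi-\la B^2\sin\phi\cos\phi+O(B^3+r^{4/3}).
$$
Let $x_0=x(0)$, and let $B_0,D_0,r_0$ denote values at $x_0$. On $[0,2\pi]$ we may replace $B$ and $D$ by $B_0$ and $D_0$ within the stated error. A first integration gives
$$
x(t)-x_0=\la B_0\big(\cos x_0-\cos(x_0+t)\big)+O(B_0^2+r_0).
$$
Insert this into $\sin\phi=\sin(x_0+t)+(x-x_0)\cos(x_0+t)+O((x-x_0)^2)$ and integrate again. We get
$$
x(2\pi)-x_0=2\pi D_0-\pi\la^2B_0^2+O(B_0^3+r_0^{4/3}).
$$
For small $\ep$ the term $B_0^3$ is absorbed by $B_0^2$. If $\ep x_0\leq-2$, then $r_0=\ep$ and $D_0\leq-c\ep$. If $\ep x_0\geq-2$, then $B_0^2\geq c^2r_0^{2/3}$ while $D_0=O(r_0)$. In both cases $x(2\pi)<x_0$. So the period map moves every point of $(\frac12,1)$ upward, and by symmetry every point of $(0,\frac12)$ downward. This gives (A3) with $\theta\equiv\frac12$.

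\medskip
\noindent\textbf{Step 4. There is no front.} Otherwise there is a non-increasing front $U$, with interface $X$. Then $1-U(t,-x)$ is a front of the same equation, with interface $-X$. By Theorem \ref{thm-basic}(iii), $X$ is bounded.

For large $h$, both values lie in $[\theta_1,1]$ wherever $U>W^h$. So $U\leq W^h$ by Lemma \ref{lem-comp}(iii). Let $h_*$ be the infimum of all $h$ with $U\leq W^h$. It is finite because $W(t,\infty)=\frac12$. Choose $M$ so that $W^{h_*-1}\geq\theta_1$ for $x\leq-M$ and $U\leq\frac12$ for $x\geq M$.

The difference $W^{h_*}-U$ is nonnegative, and at least $\frac14$ for large $x$ uniformly in $t$. By Lemma \ref{lem-comp}(ii), it has a positive lower bound on $\R\times[-M,M]$. Since $W_x$ is bounded, for some $h\in(h_*-1,h_*)$ we have $U\leq W^h$ whenever $x\geq-M$. Lemma \ref{lem-comp}(iii) gives $U\leq W^h$ everywhere, contradicting the definition of $h_*$.
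\end{proof}

\begin{proof}[Proof of (iii)]
We use the following result of \cite{BFRW}. If $g$ is smooth and bistable with three simple zeros and $g'<1$, then there is a decreasing traveling wave between its stable zeros, and its speed has the sign of the integral of $g$ between them.

Fix such a $g$ on $[0,\frac12]$, with a wave $\psi(x-c_1t)$ of speed $c_1>0$. Since $J$ is even, there are $\la,\eta>0$ such that
$$
c_2:=\frac1\la\Big(\int J(y)e^{\la y}dy-1+\eta\Big)<c_1.
$$
Choose a nonlinearity $f_B$ of the same kind on $[0,1]$, with middle zero $\frac34$ and positive integral, so small that $f_B\leq\eta(u-\frac12)$ on $[\frac12,1]$. Then choose a smooth $f\geq f_B$, vanishing at $0,\frac12,1$, with $f'(0),f'(1)<0$ and
$$
f\geq g\ \text{ on }[0,\tfrac12],\qquad f\leq\eta(u-\tfrac12)\ \text{ on }[\tfrac12,1].
$$
Since $f'(0)<0$, this $f$ also lies below some bistable nonlinearity on $[0,1]$. After extension outside $[0,1]$, it satisfies (H2) and (H3) of \cite{SS}.

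Let $u$ be a transition front. For large $C$, comparison with the super-solution $\min\{1,\frac12+Ce^{-\la(x-c_2t)}\}$ bounds $u$ from above for $t\geq0$. From below, $u$ is bounded by the solution of the equation with nonlinearity $g$ and datum $\min\{u(0),\frac12\}$. Theorem \ref{thm-basic}(ii), applied to that equation after rescaling, gives $u(t,x)\geq\psi(x-c_1t+C')-o(1)$ as $t\to\infty$. Hence $u(t,ct)\to\frac12$ for every $c\in(c_2,c_1)$. No transition front has this property.
\end{proof}

\appendix

\section{Comparison principles}\label{app}

We record the standard comparison arguments in the form used above. Let
$$
P_tg=e^{-t}\sum_{n\geq0}\frac{t^n}{n!}J^{\ast n}\ast g
$$
be the semigroup generated by $g\mapsto J\ast g-g$. Then $P_tg(x)$ is the expectation of $g(x-S_t)$, where $S_t$ is the random walk which jumps at rate one with density $J$.

If $v_1,v_2$ are solutions, their difference $d=v_1-v_2$ satisfies
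\begin{equation}\label{lin}
d_t=J\ast d+(k-1)d,
\end{equation}
where $k=f[t;v_1,v_2]$, and $k=-\beta$ where $d=0$. Thus $|k|\leq L$, and $k\leq-\beta$ wherever $v_1$ and $v_2$ lie in the same stable zone.

Multiplication by $e^{(L+1)t}$ makes all coefficients in \eqref{lin} nonnegative. Gronwall's inequality then gives the comparison principle for bounded sub- and super-solutions of \eqref{lin} and \eqref{eq} which are Lipschitz in $t$. Splitting $d(s)=d_+(s)-d_-(s)$ and evolving each part by \eqref{lin}, we obtain
\begin{equation}\label{lin-bound}
d(s+\tau)\geq e^{-L\tau}P_\tau d_+(s)-e^{L\tau}P_\tau d_-(s),\qquad\tau\geq0.
\end{equation}
The same bound holds for $-d$.

\begin{lem}\label{lem-comp}
The following hold for $d=v_1-v_2$, with constants independent of $s$, $x$ and the solutions.
\begin{itemize}
\item[\rm(i)] For $T,\ep>0$ there is $R=R(T,\ep)>0$ such that
$$
d(s+\tau,x)\geq-e^{L\tau}\sup_{|y-x|\leq R}d_-(s,y)-\ep,\qquad0\leq\tau\leq T.
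$$
\item[\rm(ii)] For $R>0$ and $T\geq1$ there is $\ga>0$ such that
$$
d(s+\tau,x)\geq\ga\int_{x-R}^{x+R}d_+(s,y)\,dy-e^{LT}\|d_-(s)\|,\qquad1\leq\tau\leq T.
$$
\item[\rm(iii)] Suppose $v_1$ and $v_2$ lie in the same stable zone at every point of $[s,t]\times\R$ where $d<0$. Then $\|d_-(t)\|\leq e^{-\beta(t-s)}\|d_-(s)\|$. If this assumption holds for all $s<t$, then $d(t)\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{lin-bound} and the tightness of $\{S_\tau\}_{\tau\leq T}$.

For (ii), the kernel of $P_\tau$ dominates the continuous function $G=e^{-T}\sum_{n\geq2}J^{\ast n}/n!$. The set $\{G>0\}$ is open and closed under addition, and by (A1) it contains points of both signs. Hence it is $\R$. So $G$ has a positive minimum on $[-R,R]$, and \eqref{lin-bound} gives the claim.

In (iii) we have $(d_-)_t\leq J\ast d_--(1+\beta)d_-$ for each $x$ and almost every time. Compare with the spatially constant solution of this linear equation, and let $s\to-\infty$ for the last assertion.
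\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} N.~D. Alikakos, P.~W. Bates and X. Chen, Periodic traveling waves and locating oscillating patterns in multidimensional domains, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2777--2805.

\bibitem{AFSS} T. Anderson, G. Faye, A. Scheel and D. Stauffer, Pinning and unpinning in nonlocal systems, arXiv:1409.3339.

\bibitem{BC} P.~W. Bates and A. Chmaj, An integrodifferential model for phase transitions: stationary solutions in higher space dimensions, \emph{J. Stat. Phys.} 95 (1999), 1119--1139.

\bibitem{BFRW} P.~W. Bates, P.~C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, \emph{Arch. Rational Mech. Anal.} 138 (1997), 105--136.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized transition waves and their properties, \emph{Comm. Pure Appl. Math.} 65 (2012), 592--648.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

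\bibitem{BCFF} C. Besse, A. Capel, G. Faye and G. Fouilh\'e, Asymptotic behavior of nonlocal bistable reaction-diffusion equations, arXiv:2201.06482.

\bibitem{FCh} F. Chen, Almost periodic traveling waves of nonlocal evolution equations, \emph{Nonlinear Anal.} 50 (2002), 807--838.

\bibitem{Ch} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, \emph{Adv. Differential Equations} 2 (1997), 125--160.

\bibitem{Co} J. Coville, On uniqueness and monotonicity of solutions of non-local reaction diffusion equation, \emph{Ann. Mat. Pura Appl.} 185 (2006), 461--485.

\bibitem{DNO} J. Due\~nas, C. N\'u\~nez and R. Obaya, Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations, \emph{J. Differential Equations} 361 (2023), 138--182.

\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, \emph{J. Eur. Math. Soc.} 17 (2015), 2243--2288.

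\bibitem{FM} P.~C. Fife and J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{Hu} Y. Hu, Sharp thresholds and convergence for a nonlocal bistable equation, arXiv:2610.26039.

\bibitem{Sh} W. Shen, Travelling waves in time almost periodic structures governed by bistable nonlinearities I, II, \emph{J. Differential Equations} 159 (1999), 1--54 and 55--101.

\bibitem{SS} W. Shen and Z. Shen, Existence, uniqueness and stability of transition fronts of non-local equations in time heterogeneous bistable media, \emph{European J. Appl. Math.} 31 (2020), 601--645. The numbering used here is that of arXiv:1507.03711.

\bibitem{Ya} H. Yagisita, Existence and nonexistence of traveling waves for a nonlocal monostable equation, arXiv:0810.3317.

\bibitem{Zl} A. Zlato\v{s}, Existence and non-existence of transition fronts for bistable and ignition reactions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1687--1705.

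\end{thebibliography}

\end{document}
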